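\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\Tors{\operatorname{Tors}}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark0}{Remark}
\newtheorem*{convention}{Convention}

\begin{document}

\title[Branched covers and the Friedl-Powell invariant]
{Branched covers, solvable cobordisms and the Friedl-Powell invariant of links}
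\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.\ H.\ Kim showed that the Casson-Gordon type invariant of Friedl and Powell vanishes for a 2-component link whose exterior is 1.5-solvable cobordant to that of the Hopf link. In particular it vanishes for links which are height 3.5 Whitney tower or grope concordant to the Hopf link. We give a short proof of this theorem. Attaching a 4-ball to a finite cover of the cobordism turns the linking form involved into that of a rational homology sphere bounding a 4-manifold. The homology estimates come from specializing matrices over commutative rings, so the injectivity theorem of Friedl and Powell is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Casson and Gordon \cite{CG86} obstructed the sliceness of a knot by a Witt class attached to a character on a prime power cover. Cochran, Orr, and Teichner later showed that this obstruction already vanishes when the knot bounds a Whitney tower or a grope of height 3.5 in the 4-ball \cite[Theorem 9.11]{COT03}.

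There is a parallel theory for 2-component links with linking number one, in which the Hopf link $H$ takes the place of the unknot. Friedl and Powell \cite{FP14} constructed the analogue of the Casson-Gordon obstruction, and conjectured that it too vanishes at height 3.5. This was proved by M.\ H.\ Kim \cite{Kim15}. The purpose of this paper is to give a simpler proof of Kim's theorem.

\subsection*{The invariant $\tau(L,\chi)$}
Let $L\subset S^3$ be an ordered, oriented 2-component link with linking number one. Its exterior $X_L$ and the exterior $X_H\cong T^2\times I$ fit together to form a closed 3-manifold $M_L$. The invariant $\tau(L,\chi)$ is a Witt class which compares a $(\Z/p^i\oplus\Z/p^j)$-cover $M_L^\varphi$, equipped with a character $\chi$ of prime power order, with the 3-torus. One says that the invariant \emph{vanishes for $L$} if, for each such cover, a certain linking form has a metabolizer $P$ such that $\tau(L,\chi)=0$ for the characters annihilating $P$. Section~\ref{subsection:definition} gives the precise definitions.

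\subsection*{Whitney towers, gropes and the vanishing of $\tau(L,\chi)$}
Cha \cite{Cha14b} introduced \emph{$h$-solvable cobordism} of 3-manifolds with boundary. He proved that links which are height $h+2$ Whitney tower concordant have $h$-solvable cobordant exteriors \cite[Section 2, especially Theorem 2.13]{Cha14b}. The same holds for height $h+2$ grope concordance, by Schneiderman's conversion of gropes into Whitney towers \cite{Sch06}. Thus the second sentence of the following theorem is a consequence of the first.

\begin{theoremA}[Kim \cite{Kim15}]
Let $L$ be a 2-component link with linking number one. If there is a 1.5-solvable cobordism between $X_L$ and $X_H$, then the Friedl-Powell invariant vanishes for $L$ \textup{(}Definition~\ref{definition:vanishing}\textup{)}. In particular, it vanishes if $L$ is height 3.5 Whitney tower or grope concordant to $H$.
\end{theoremA}

\subsection*{Comparison with the earlier proof}
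To our knowledge, \cite{Kim15} contains the only earlier proof. We keep its plan, which goes back to \cite{CG86,COT03,FP14}: find a metabolizer, extend the character over a 4-manifold, and show that the translates of a lagrangian span half of the twisted homology. The simplification lies in how these steps are carried out.

\begin{enumerate}
\item \emph{The metabolizer and the character.} Kim works with linking pairings on relative homology groups, and reruns the proofs of six statements from \cite[Section 2]{FP14}. We observe that the cover $X_H^\varphi$ is again a Hopf link exterior, so a 4-ball can be attached along it. The resulting 4-manifold has unimodular intersection form, and its boundary is the branched cover of $L$. The classical argument for rational homology spheres then gives both the metabolizer and the extension (Proposition~\ref{proposition:metabolizer}).

\item \emph{The dimension estimates.} Kim uses Levine's chain homotopy lifting argument \cite{Lev94} for rational homology. For twisted homology Kim uses the injectivity theorem of \cite{FP12}, whose proof rests on Strebel's theorem \cite{Str74}, residual finiteness of metabelian groups, and Maschke's theorem. We obtain both estimates from the fact that specializing a matrix cannot increase its rank (Theorem~\ref{theorem:estimate}).

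\item \emph{The lagrangian.} We attach algebraic 3-cells along the lagrangian. Its linear independence over the twisted coefficients is then one more instance of the same estimate. We need no estimate for quotients of homology, and no computation of the twisted homology of $M_L^\varphi$.
\end{enumerate}

\begin{remark0}
Apart from Cha's theorem above and standard algebraic topology, we quote only the fact that $\tau(L,\chi)$ is well defined, which the statement presupposes. The results of \cite{Kim15} on Blanchfield forms and Alexander polynomials are independent of Theorem A and are not treated here. Statement numbers for \cite{Kim15} refer to the arXiv version of May 2014.
\end{remark0}

\section{Dimension estimates for Casson-Gordon type representations}

In this section we prove Theorem~\ref{theorem:estimate}, which is all the algebra we need. Part (1) is classical; compare \cite{Gil81,Lev94}. Part (2) is a special case of \cite[Theorem 2.3]{Kim15}, which was modeled on \cite[Theorem 3.11]{Cha14a}. The device of sending a prime power root of unity to $1$ is also old; compare \cite{Tri69}, \cite[Lemma 4]{CG86}, and, for abelian coefficients on solvable cobordisms, \cite{CNT20}.

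\begin{lemma}\label{lemma:specialization}
Let $R$ be a subring of a field $Q$, and let $R\to k$ be a ring homomorphism to a field. If $C$ is a chain complex of finitely generated free $R$-modules, then
\[\dim_Q H_n(Q\otimes_R C)\le \dim_k H_n(k\otimes_R C)\quad\text{for all } n.\]
\end{lemma}

\begin{proof}
Over either field the dimension is $\rank C_n-\rank\partial_n-\rank\partial_{n+1}$. A minor of a boundary matrix which is nonzero in $k$ is nonzero in $R$, hence in $Q$.
\end{proof}

If $\zeta\in\C$ is a root of unity whose order is a power of a prime $q$, then $\zeta\mapsto1$ defines a ring homomorphism $\Z[\zeta]\to\F_q$. Indeed, the minimal polynomial of $\zeta$ takes the value $q$ or $0$ at $1$.

Let $p$ and $q$ be primes, possibly equal. Let $\phi\colon\Gamma\to\Z^2=\langle x,y\rangle$ be a surjective group homomorphism, with $\Z^2$ written multiplicatively, and put
\[\H_0=\langle x^{p^i},y^{p^j}\rangle,\qquad K=\phi^{-1}(\H_0),\qquad A=\Gamma/K=\Z^2/\H_0,\qquad t=|A|=p^{i+j}.\]
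Let $\chi\colon K\to\C^\times$ be a character whose values are powers of a root of unity $\zeta$ of $q$-power order. Let $\K$ be a field containing the group ring $\C[\H_0]$, regarded as a right $\Z K$-module through $g\mapsto\chi(g)\phi(g)$. Groups act trivially on $\Q$, $\F_p$ and $\F_q$.

\begin{theorem}\label{theorem:estimate}
Let $C$ be a chain complex of finitely generated free left $\Z\Gamma$-modules. Then, for all $n$,
\begin{enumerate}
\item $\dim_\Q H_n(\Q\otimes_{\Z K}C)\le t\cdot\dim_{\F_p}H_n(\F_p\otimes_{\Z\Gamma}C)$;
\item $\dim_\K H_n(\K\otimes_{\Z K}C)\le t\cdot\dim_{\F_q}H_n(\F_q\otimes_{\Z\Gamma}C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The complexification of $\Q\otimes_{\Z K}C$ is $\C[A]\otimes_{\Z\Gamma}C$. It is the direct sum of the $t$ complexes $\C_\omega\otimes_{\Z\Gamma}C$, where $\omega$ runs over the characters of $A$. Each $\omega$ takes values in the powers of $\xi=e^{2\pi\sqrt{-1}/t}$. Apply Lemma~\ref{lemma:specialization} to each summand, with $R=\Z[\xi]$ and the homomorphism $R\to\F_p$.

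(2) Consider the fields of rational functions
\[k=\F_q(x^{p^i},y^{p^j})\ \subset\ k'=\F_q(x,y),\]
on which $K$ and $\Gamma$, respectively, act through $\phi$. Coset representatives for $K$ in $\Gamma$ form a basis of $\Z\Gamma$ over $\Z K$, and $\phi$ takes them to a basis of $k'$ over $k$. So $C$ is finitely generated and free over $\Z K$ in each degree, and $k\otimes_{\Z K}\Z\Gamma\cong k'$. Therefore
\begin{align*}
\dim_\K H_n(\K\otimes_{\Z K}C)&\le\dim_k H_n(k\otimes_{\Z K}C)\\
&=t\cdot\dim_{k'}H_n(k'\otimes_{\Z\Gamma}C)\ \le\ t\cdot\dim_{\F_q}H_n(\F_q\otimes_{\Z\Gamma}C).
\end{align*}
The first inequality is Lemma~\ref{lemma:specialization} for $\Z[\zeta][\H_0]\to k$, $\zeta\mapsto1$. The second is the same lemma for $\F_q[x^{\pm1},y^{\pm1}]\to\F_q$, $x,y\mapsto 1$.
\end{proof}

\section{1.5-solvable cobordism}\label{section:cobordism}

In this section we recall Cha's definition in the case we need, and apply Theorem~\ref{theorem:estimate} to the prime power covers of a 1.5-solvable cobordism.

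\begin{convention}
Manifolds are compact, oriented and topological. A manifold paired with a submanifold of its boundary is homotopy equivalent to a finite CW pair \cite{KS69}, so we may work with finitely generated free chain complexes. Homology has integer coefficients unless others are shown, and $b_n$ denotes the $n$th Betti number.
\end{convention}

\subsection{Definition of 1.5-solvable cobordism}
Identify $\partial X_L$ with $\partial X_H$ by matching the meridians and the 0-framed longitudes of corresponding components. An \emph{$H_1$-cobordism} between $X_L$ and $X_H$ is a connected 4-manifold $W$ with $\partial W=X_L\cup_\partial -X_H$ such that the inclusions induce isomorphisms $H_1(X_L)\cong H_1(W)\cong H_1(X_H)$. Write $\pi=\pi_1(W)$. Let $W^{(n)}$ be the cover associated with the $n$th derived subgroup $\pi^{(n)}$, and let $\lambda_n$ be the $\Z[\pi/\pi^{(n)}]$-valued intersection form on $H_2(W^{(n)})$.

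\begin{definition}[{\cite[Definition 2.8]{Cha14b}}]
An $H_1$-cobordism $W$ is \emph{1.5-solvable} if $H_2(W,X_L)$ has even rank $2r$ and there are classes
\[\ell_1,\dots,\ell_r\in H_2(W^{(2)}),\qquad d_1,\dots,d_r\in H_2(W^{(1)})\]
such that the $\ell_\alpha$ project to generators of a half-rank summand of $H_2(W,X_L)$, and
\[\lambda_2(\ell_\alpha,\ell_\beta)=0,\qquad \lambda_1(\ell'_\alpha,d_\beta)=\delta_{\alpha\beta}.\]
Here $\ell'_\alpha$ is the image of $\ell_\alpha$ in $H_2(W^{(1)})$. The $\ell_\alpha$ are said to generate a \emph{2-lagrangian}, with \emph{1-duals} $d_\beta$.
\end{definition}

Fix such a $W$. For every field $\F$ and for $J=L,H$, we have
\begin{equation}\label{equation:homology}
H_n(W,X_J;\F)=0\ \text{ for } n\ne2,\qquad \dim_\F H_2(W,X_J;\F)=2r.
\end{equation}
The vanishing for $n\le1$ follows from the $H_1$-cobordism condition. The duality $H_n(W,X_L;\F)\cong H^{4-n}(W,X_H;\F)$, and its counterpart with $L$ and $H$ exchanged, give the vanishing for $n\ge3$. They also show that the dimension in degree two is the same for both $J$. This dimension is the Euler characteristic of the pair, so it does not depend on $\F$.

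\subsection{Prime power covers}
Let $\Gamma=\pi/\pi^{(2)}$, and let $\phi\colon\Gamma\to H_1(W)=\langle x,y\rangle$ be the abelianization, where $x$ and $y$ are the two meridians. Define $\H_0$, $K$, $A$, $t$ and $\K$ as in Section 2, and give $\K$ an involution which conjugates $\C$ and inverts the elements of $\H_0$. Denote the $A$-cover of $(W;X_L,X_H)$ by $(W^\varphi;X_L^\varphi,X_H^\varphi)$. All three spaces are connected.

Let $\chi\colon H_1(W^\varphi)\to\C^\times$ be a character of $q$-power order. Since $\pi^{(1)}\subset\pi_1(W^\varphi)$, the group $\pi^{(2)}$ lies in the commutator subgroup of $\pi_1(W^\varphi)$. Hence $\chi$ is defined on $K=\pi_1(W^\varphi)/\pi^{(2)}$, and $\chi\phi$ makes $\K$ a coefficient system on $W^\varphi$.

\begin{proposition}\label{proposition:cover}
With this notation, the following hold.
\begin{enumerate}
\item $b_1(W^\varphi,X_J^\varphi)=0$ and $b_2(W^\varphi,X_J^\varphi)\le2rt$ for $J=L,H$. Moreover, $\dim_\K H_2(W^\varphi,X_L^\varphi;\K)\le2rt$.
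\item There are $2rt$ classes in $H_2(W^\varphi)$ with intersection matrix $\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$, where the blocks have size $rt$.
\item There are $rt$ classes in $H_2(W^\varphi;\K)$ which span an isotropic subspace for the intersection form, and whose images in $H_2(W^\varphi,X_L^\varphi;\K)$ are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Theorem~\ref{theorem:estimate} to $C_*(W,X_J;\Z\Gamma)$ and use \eqref{equation:homology}.

(2) As in \cite{Kim15}, project the $\ell_\alpha$ and $d_\beta$ to $H_2(W^\varphi)$ and take their translates under $A$. The $\Z A$-valued intersection numbers of the projections are the reductions of $\lambda_2(\ell_\alpha,\ell_\beta)$ and $\lambda_1(\ell'_\alpha,d_\beta)$. Thus $g\ell_\alpha\cdot h\ell_\beta=0$ and $g\ell_\alpha\cdot hd_\beta=\delta_{gh}\delta_{\alpha\beta}$ for $g,h\in A$.

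(3) Choose representatives $g_1,\dots,g_t$ for the cosets of $K$ in $\Gamma$, and consider the classes $1\otimes g_\nu\ell_\alpha\in H_2(W^\varphi;\K)$. The pairing of two of them is a $\K$-linear combination of intersection numbers in $W^{(2)}$ between $\Gamma$-translates of the $\ell_\alpha$. These numbers are zero because $\lambda_2(\ell_\alpha,\ell_\beta)=0$.

For independence, let $C=C_*(W,X_L;\Z\Gamma)$. Form a complex $D$ by adding to $C_3$ free generators $e_1,\dots,e_r$, with $\partial e_\alpha$ a cycle representing $\ell_\alpha$. For any right $\Z\Gamma$-module $B$ there is an exact sequence
\[H_3(B\otimes_{\Z\Gamma} C)\longrightarrow H_3(B\otimes_{\Z\Gamma} D)\longrightarrow B^r\xrightarrow{\ \ell\ }H_2(B\otimes_{\Z\Gamma} C),\]
where $\ell(b_1,\dots,b_r)=\sum b_\alpha\otimes\ell_\alpha$. Take first $B=\F_q$. The left-hand term vanishes by \eqref{equation:homology}, and $\ell$ is injective because $\ell_\alpha\cdot d_\beta=\delta_{\alpha\beta}$ in $W$. So $H_3(\F_q\otimes_{\Z\Gamma}D)=0$, and Theorem~\ref{theorem:estimate}(2) gives $H_3(\K\otimes_{\Z K}D)=0$. This implies that $\ell$ is injective for $B=\K\otimes_{\Z K}\Z\Gamma$. Since the $1\otimes g_\nu$ form a basis of this $B$ over $\K$, the classes $1\otimes g_\nu\ell_\alpha$ are independent in $H_2(W^\varphi,X_L^\varphi;\K)$.
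\end{proof}

\section{Solvable cobordism and the vanishing of $\tau(L,\chi)$}

Throughout this section $\Tors G$ is the torsion subgroup of $G$. We regard $\Z/q^k$ as a subgroup of the divisible group $\Z[1/q]/\Z$, and the latter as a subgroup of $\C^\times$ by $a\mapsto e^{2\pi\sqrt{-1}a}$.

\subsection{Definition of the invariant}\label{subsection:definition}
The definitions here are those of \cite{FP14}. Put $M_J=X_J\cup_\partial-X_H$ for $J=L,H$. Then $M_H\cong T^3$ and $H_1(M_L)\cong H_1(X_L)\oplus\Z\cong\Z^3$. For a prime $p$, a homomorphism $\varphi\colon H_1(M_L)\to A=\Z/p^i\oplus\Z/p^j$ is \emph{admissible} if it takes the meridians of $L$ to $(1,0)$ and $(0,1)$. A superscript $\varphi$ denotes the induced cover. Let $\H=\Ker\varphi\cong\Z^3$, and let $\phi\colon\pi_1(M_L^\varphi)\to\H$ be the restriction of the Hurewicz map of $M_L$. Let $\K=\C(\H)$ be the quotient field of $\C[\H]$, with the involution which conjugates $\C$ and inverts the elements of $\H$. Since $\H\cap H_1(X_L)=\H_0$, this agrees with the notation of Section~\ref{section:cobordism}.

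Let $\chi\colon H_1(M_L^\varphi)\to\Z/q^k$ be a character, with $q$ prime. Choose an isomorphism $\psi\colon\pi_1(T^3)\to\H$, and orient $T^3$ so that $\psi_*[T^3]=\phi_*[M_L^\varphi]$ in $H_3(\H)$. For some power $N$ of $q$ there is a cobordism $Z$ over $\Z/q^k\times\H$ from $N$ copies of $(M_L^\varphi,\chi\times\phi)$ to $N$ copies of $(T^3,\tr\times\psi)$, where $\tr$ is the trivial character. The homomorphism $\Z/q^k\times\H\to\K^\times$ makes $\K$ a coefficient system on $Z$. For $\F=\Q$ or $\K$, write $\lambda_\F(Z)$ for the Witt class of the nonsingular part of the intersection form on $H_2(Z;\F)$.

\begin{definition}
With $L^0(\K)$ the Witt group of nonsingular hermitian forms over $\K$, put
\[\tau(L,\chi)=\bigl(\lambda_\K(Z)-\K\otimes\lambda_\Q(Z)\bigr)\otimes\tfrac1N\ \in\ L^0(\K)\otimes_\Z\Z[1/q].\]
\end{definition}

By \cite[Section 3.2]{FP14}, this is independent of $Z$, $N$ and $\psi$. It follows that it is unchanged when $\Z/q^k$ is enlarged to $\Z/q^m$, since the same $Z$ serves for both. As $\C\subset\K$, the class $\K\otimes\lambda_\Q(Z)$ depends only on the signature of $Z$.

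Cut each torus of $\partial X_L$ into two annuli whose cores are meridians. Let $Y_a$ consist of one annulus from each torus, and $Y_b$ of the other two. Poincar\'e duality between $(X_L^\varphi,Y_a^\varphi)$ and $(X_L^\varphi,Y_b^\varphi)$, together with an isotopy from $Y_b$ to $Y_a$, defines the linking form
\[\lambda_L\colon\Tors H_1(X_L^\varphi,Y_a^\varphi)\times\Tors H_1(X_L^\varphi,Y_a^\varphi)\longrightarrow\Q/\Z.\]
It has the usual chain-level description. Torsion classes are represented by absolute 1-cycles $u,v$ in the interior, because $H_0(Y_a^\varphi)$ is free. If $c$ is a 2-chain with $\partial c=nu$ modulo $Y_a^\varphi$, where $n>0$, then $\lambda_L(u,v)=\frac1n\,c\cdot v$, up to an overall sign convention. A \emph{metabolizer} is a subgroup $P$ with $P=P^\perp$.

\begin{definition}\label{definition:vanishing}
The Friedl-Powell invariant \emph{vanishes for $L$} if, for every prime $p$ and every admissible $\varphi$, the form $\lambda_L$ has a metabolizer $P$ with the following property. Let $q$ be a prime and $\chi\colon H_1(M_L^\varphi)\to\Z/q^k$ a character whose restriction to $H_1(X_L^\varphi)$ factors as
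\[H_1(X_L^\varphi)\longrightarrow H_1(X_L^\varphi,Y_a^\varphi)\xrightarrow{\ \delta\ }\Z/q^k,\qquad\text{with }\delta(P)=0.\]
Then $\tau(L,\chi)=0$.
\end{definition}

\subsection{The branched cover and a metabolizer}
Fix a 1.5-solvable cobordism $W$ between $X_L$ and $X_H$, and an admissible $\varphi$. Step 2 below is the standard argument for the boundary of a 4-manifold; compare \cite{CG86} and \cite[Lemma 1]{Gil82}.

\begin{proposition}\label{proposition:metabolizer}
The form $\lambda_L$ has a metabolizer $P$ such that, for every $\chi$ as in Definition~\ref{definition:vanishing}, the restriction of $\chi$ to $H_1(X_L^\varphi)$ extends to a character $H_1(W^\varphi)\to\Z/q^m$ for some $m\ge k$.
\end{proposition}

\begin{proof}
\emph{Step 1: attaching a 4-ball.}
The cover $X_H^\varphi$ is a copy of $T^2\times I$ with fundamental group $\H_0$. The cores of the annuli of $Y_a^\varphi$ represent $x^{p^i}$ on one boundary torus and $y^{p^j}$ on the other. These two classes form a basis of $\H_0$, so Dehn filling $X_H^\varphi$ along them gives $S^3$. Using this embedding $X_H^\varphi\subset S^3=\partial D^4$, set
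\[V=W^\varphi\cup_{X_H^\varphi}D^4.\]
Then $\Sigma=\partial V$ is the Dehn filling of $X_L^\varphi$ along the same curves, that is, the $A$-cover of $S^3$ branched along $L$.

By excision, $H_n(V)\cong H_n(V,D^4)\cong H_n(W^\varphi,X_H^\varphi)$ for $n>0$. By Proposition~\ref{proposition:cover}(1), $H_1(V)$ is finite and $b_2(V)\le2rt$. The classes of Proposition~\ref{proposition:cover}(2) have intersection matrix of determinant $\pm1$. They therefore span a direct summand of $H_2(V)/\Tors$ of rank $2rt$, which must be the whole group. So the intersection form of $V$ is unimodular. Equivalently, $H_2(V)$ maps onto $H_2(V,\Sigma)/\Tors\cong\Hom(H_2(V),\Z)$. The exact sequence of $(V,\Sigma)$ now gives
\begin{equation}\label{equation:P}
P:=\Ker\bigl(H_1(\Sigma)\to H_1(V)\bigr)=\partial H_2(V,\Sigma)=\partial\bigl(\Tors H_2(V,\Sigma)\bigr).
\end{equation}
In particular $P$ is finite, and hence so is $H_1(\Sigma)$.

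\emph{Step 2: $P$ is a metabolizer for $\Sigma$.}
Bockstein homomorphisms and Poincar\'e duality give a diagram which commutes up to sign:
\[\begin{CD}
\Hom(H_1(V),\Q/\Z)@>>>H^2(V)@>\cong>>H_2(V,\Sigma)\\
@VVV @VVV @VV\partial V\\
\Hom(H_1(\Sigma),\Q/\Z)@>\cong>>H^2(\Sigma)@>\cong>>H_1(\Sigma).
\end{CD}\]
The bottom row is inverse to the adjoint of the linking form of $\Sigma$. As $\Q/\Z$ is divisible, the image of the left arrow consists of the characters vanishing on $P$, and the bottom row carries these onto $P^\perp$. The image of the top row is $\Tors H_2(V,\Sigma)$. Thus $P^\perp=\partial(\Tors H_2(V,\Sigma))$, which equals $P$ by \eqref{equation:P}.

\emph{Step 3: identifying the forms.}
The cokernel of $H_1(Y_a^\varphi)\to H_1(X_L^\varphi)$ is $H_1(\Sigma)$, so there is an exact sequence
\[0\longrightarrow H_1(\Sigma)\longrightarrow H_1(X_L^\varphi,Y_a^\varphi)\longrightarrow H_0(Y_a^\varphi).\]
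Since $H_1(\Sigma)$ is finite and $H_0(Y_a^\varphi)$ is free, $H_1(\Sigma)=\Tors H_1(X_L^\varphi,Y_a^\varphi)$. In the description of $\lambda_L(u,v)$, the part of $\partial c$ lying in $Y_a^\varphi$ bounds a chain in the two filling solid tori, and this chain misses $v$. So $\lambda_L$ is the linking form of $\Sigma$, and $P$ is a metabolizer of $\lambda_L$.

\emph{Step 4: extending the character.}
By Step 3, the restriction of $\chi$ to $H_1(X_L^\varphi)$ is the composite of $H_1(X_L^\varphi)\to H_1(\Sigma)$ with $\delta|_{H_1(\Sigma)}$. The latter vanishes on $P$. By divisibility it extends to a homomorphism $H_1(V)\to\Z[1/q]/\Z$, whose image is finite and so lies in some $\Z/q^m$. Restrict this homomorphism to $H_1(W^\varphi)$.
\end{proof}

\subsection{Proof of Theorem A}
The definition of $\tau(L,\chi)$ requires the trivial character on $T^3$. The following lemma, a form of \cite[Lemma 3.4]{FP14}, lets us arrange this.

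\begin{lemma}\label{lemma:torus}
Let $N=q^m$, let $\psi\colon\pi_1(T^3)\to\H$ be an isomorphism, and let $\chi\colon\pi_1(T^3)\to\Z/N$ be a character. There is a cobordism $E$ over $\Z/N\times\H$ from $N$ copies of $(T^3,\chi\times\psi)$ to $N$ copies of $(T^3,\tr\times\psi)$ such that $E$ has signature zero and $H_*(E;\K)=0=H_*(\partial E;\K)$.
\end{lemma}

\begin{proof}
Lift $\chi$ to a homomorphism $\Z^3\to\Z$. Its kernel contains a summand of rank two, so we may write $T^3=T^2\times S^1$ with $\chi$ trivial on $T^2$. Let $z$ be the class of $S^1$. Let $F$ be a sphere with $2N$ holes, viewed as a cobordism from $N$ circles to $N$ circles. Send the incoming circles to $(\chi(z),\psi(z))$ and the outgoing ones to $(0,\psi(z))$. Since $N\chi(z)=0$, this defines a homomorphism $H_1(F)\to\Z/N\times\H$. Take $E=T^2\times F$, with $\tr\times\psi$ on the first factor.

The intersection form of $E$ is zero, because $E$ embeds in $T^2\times\R^2$, where compact cycles can be separated by a translation. Both $E$ and $\partial E$ have a circle factor whose monodromy in $\K^\times$ is not $1$. Such a circle is $\K$-acyclic, and hence so are $E$ and $\partial E$ by the K\"unneth formula.
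\end{proof}

\begin{proof}[Proof of Theorem A]
Take $P$ from Proposition~\ref{proposition:metabolizer}, and let $\chi$ be as in Definition~\ref{definition:vanishing}. We must show that $\tau(L,\chi)=0$. Glue $X_L\subset\partial W$ to $X_L\times1\subset M_L\times[0,1]$, to obtain
\[U=(M_L\times[0,1])\cup_{X_L}W.\]
This is a cobordism from $M_L$ to $M_H$; it is the one used in \cite{Kim15}. Collapsing the interval gives a homotopy equivalence from $U$ to $W\cup_{\partial X_H}X_H$, and this space is $M_J\cup_{X_J}W$ for both $J=L$ and $J=H$. Since $H_1(X_J)\cong H_1(W)$, the Mayer-Vietoris sequence shows that $H_1(M_J)\cong H_1(U)$ for both $J$. Therefore $\varphi$ extends over $U$, and $\phi$ extends over the cover
\[U^\varphi=(M_L^\varphi\times[0,1])\cup_{X_L^\varphi}W^\varphi.\]
On the 3-torus $M_H^\varphi$, the extension of $\phi$ restricts to an isomorphism $\psi\colon\pi_1(M_H^\varphi)\to\H$. Because $X_L^\varphi$ is connected, $\chi$ and the character on $W^\varphi$ from Proposition~\ref{proposition:metabolizer} combine to a character $H_1(U^\varphi)\to\Z/q^m$. So $\K$ is a coefficient system on $U^\varphi$.

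\begin{claim}
$\lambda_\F(U^\varphi)=0$ for $\F=\Q$ and for $\F=\K$.
\end{claim}

By duality, the nonsingular part of the intersection form lives on the image $S$ of the composite
\[H_2(U^\varphi;\F)\longrightarrow H_2(U^\varphi,M_L^\varphi;\F)\longrightarrow H_2(U^\varphi,\partial U^\varphi;\F).\]
The middle term is $H_2(W^\varphi,X_L^\varphi;\F)$ by excision, so $\dim_\F S\le2rt$ by Proposition~\ref{proposition:cover}(1). It is therefore enough to find an isotropic subspace of $S$ of dimension $rt$. For $\F=\Q$, take the span of the first $rt$ classes of Proposition~\ref{proposition:cover}(2). They are independent in $S$ because the remaining classes are dual to them. For $\F=\K$, take the span of the classes of Proposition~\ref{proposition:cover}(3). They are independent in the middle term, and the second arrow is an isomorphism because the 3-torus $M_H^\varphi$ is $\K$-acyclic by Lemma~\ref{lemma:torus}. This proves the claim.

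Now let $N=q^m$. Attach $N$ copies of $U^\varphi$ to the cobordism $E$ of Lemma~\ref{lemma:torus} along the copies of $M_H^\varphi$. The result $Z$ is a cobordism over $\Z/q^m\times\H$ from $N$ copies of $(M_L^\varphi,\chi\times\phi)$ to $N$ copies of $(T^3,\tr\times\psi)$, so it computes $\tau(L,\chi)$. Since $E$ and the 3-tori are $\K$-acyclic, the Mayer-Vietoris sequence gives $\lambda_\K(Z)=N\lambda_\K(U^\varphi)=0$. The signature of $Z$ is zero by the claim and Novikov additivity. Hence $\tau(L,\chi)=0$.
\end{proof}

\begin{thebibliography}{Cha14b}

\bibitem[CG86]{CG86}
A.~Casson and C.~McA. Gordon, \emph{Cobordism of classical knots}, \`A la recherche de la topologie perdue, Birkh\"auser Boston, 1986, pp.~181--199.

\bibitem[Cha14a]{Cha14a}
J.~C. Cha, \emph{Amenable $L^2$-theoretic methods and knot concordance}, Int. Math. Res. Not. IMRN (2014), 4768--4803.

\bibitem[Cha14b]{Cha14b}
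J.~C. Cha, \emph{Symmetric Whitney tower cobordism for bordered 3-manifolds and links}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3241--3273.

\bibitem[CNT20]{CNT20}
A.~Conway, M.~Nagel, and E.~Toffoli, \emph{Multivariable signatures, genus bounds, and 0.5-solvable cobordisms}, Michigan Math. J. \textbf{69} (2020), 381--427.

\bibitem[COT03]{COT03}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem[FP12]{FP12}
S.~Friedl and M.~Powell, \emph{An injectivity theorem for Casson-Gordon type representations relating to the concordance of knots and links}, Bull. Korean Math. Soc. \textbf{49} (2012), 395--409.

\bibitem[FP14]{FP14}
S.~Friedl and M.~Powell, \emph{Links not concordant to the Hopf link}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 425--459.

\bibitem[Gil81]{Gil81}
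P.~M. Gilmer, \emph{Configurations of surfaces in 4-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981), 353--380.

\bibitem[Gil82]{Gil82}
P.~M. Gilmer, \emph{On the slice genus of knots}, Invent. Math. \textbf{66} (1982), 191--197.

\bibitem[Kim15]{Kim15}
M.~H. Kim, \emph{Whitney towers, gropes and Casson-Gordon style invariants of links}, Algebr. Geom. Topol. \textbf{15} (2015), 1813--1845; arXiv:1405.5722.

\bibitem[KS69]{KS69}
R.~C. Kirby and L.~C. Siebenmann, \emph{On the triangulation of manifolds and the Hauptvermutung}, Bull. Amer. Math. Soc. \textbf{75} (1969), 742--749.

\bibitem[Lev94]{Lev94}
J.~P. Levine, \emph{Link invariants via the eta invariant}, Comment. Math. Helv. \textbf{69} (1994), 82--119.

\bibitem[Sch06]{Sch06}
R.~Schneiderman, \emph{Whitney towers and gropes in 4-manifolds}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4251--4278.

\bibitem[Str74]{Str74}
R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

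\bibitem[Tri69]{Tri69}
A.~G. Tristram, \emph{Some cobordism invariants for links}, Proc. Cambridge Philos. Soc. \textbf{66} (1969), 251--264.

\end{thebibliography}

\end{document}
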